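\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Th*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cC{\mathcal C}
\newcommand\fM{\mathfrak M}
\newcommand\fN{\mathfrak N}
\newcommand\fa{\mathfrak a}
\newcommand\Mbar{\overline{\mathfrak M}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Spec{Spec}
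\DeclareMathOperator\Sym{Sym}

\title[Splittings of compactified supermoduli spaces]{Splittings of compactified supermoduli spaces\\ with arbitrary punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donagi and Witten showed that supermoduli space of large genus has no holomorphic projection onto its reduced space. Corr\^ea and Noja have decided the same question for its Deligne--Mumford compactification in the absence of punctures. We decide it for every genus $g$, with $n$ Neveu--Schwarz and $r$ Ramond punctures. If $n+r>0$, a component of the compactification is projected if and only if it is split. This happens exactly when $g=0$ and $n+r/2\le4$, or when $g=1$ and $(n,r)$ is one of $(1,0)$, $(2,0)$, $(0,2)$. Thus obstructions occur already in genus zero and one, where all the open moduli spaces are split. The proof evaluates a projection on Grassmann-valued points, using the naturality argument of Alldridge--Laubinger, and so turns it into a meromorphic kernel on the square of the universal curve.
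\end{abstract}

\maketitle

\section{Introduction}

Super Riemann surfaces entered geometry in the 1980s as the worldsheets of superstring theory, whose amplitudes are integrals over their moduli spaces. Such an integral is most easily computed by integrating out the odd moduli first. To do this holomorphically, one needs a \emph{projection}, \emph{i.e.}~a retraction of supermoduli space onto its reduced space, the moduli space of spin curves. A space which has one is called \emph{projected}. It is called \emph{split} if, moreover, its structure sheaf is globally an exterior algebra.

Donagi and Witten \cite{DW1} proved that the moduli space of smooth super Riemann surfaces of genus $g\ge5$ is not projected. They obtained the same result for $1\le n\le g-1$ Neveu--Schwarz (NS) punctures, with a restriction on the parity of the spin structure. Ramond punctures were treated by Donagi--Ott \cite{DO} and Wang \cite{Wang}, when the genus is large compared to the number of punctures. Without punctures, the remaining genera have been settled by Donagi--Noja \cite{DN} and Corr\^ea--Donagi--Noja \cite{CDN}: there is no projection for any $g\ge3$.

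Amplitudes also involve degenerate surfaces. Their natural domain is the compactification $\Mbar_{g,n,r}$ by stable supercurves with $n$ NS and $r$ Ramond punctures, due to Deligne and constructed in detail in \cite{FKP1,MZ}. Donagi and Witten leave it aside, but record their expectation that it is non-split when there are many punctures \cite[\S1]{DW1}. Felder--Kazhdan--Polishchuk \cite{FKP2} analysed the standard projection in genus two near the boundary. Corr\^ea and Noja \cite{CN} then solved the unpunctured problem: for $g\ge2$, the only projected component of $\Mbar_{g,0,0}$ is the odd component in genus two, and this is split.

With punctures, the results on the open spaces leave out most triples $(g,n,r)$. They can say nothing in genus zero and one, the cases of tree-level and one-loop amplitudes. There the reduced open spaces have affine coarse moduli spaces, so the open supermoduli spaces are split for any number of punctures. To our knowledge, the question for the compactifications has remained open. We answer it in all cases.

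\smallskip\noindent
The idea which we use comes from the functorial description of supermanifolds of Schwarz \cite{Schwarz} and Molotkov \cite{Molotkov}. A morphism is determined by its effect on points with values in Grassmann algebras. Alldridge and Laubinger \cite[\S2.3]{AL} showed that naturality in the algebra forces this effect to have an \emph{exact} Taylor expansion. Their argument introduces new nilpotent variables, rescales them, and then substitutes the old ones back.

This suits a moduli problem, where coordinates are hard to find but points are easy to write down. Given a spin curve $C$ and two of its smooth points $x$, $y$, one obtains a supercurve over $\CC[\theta_1,\theta_2]$ by regluing with the odd parameter $\theta_1$ at $x$, and with $\theta_2$ at $y$. A projection sends this to a first order deformation of the spin curve, which may be paired with a quadratic differential $q$. The exact Taylor expansion shows that the result is, up to a constant, an antisymmetric kernel of the form
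\[
	S_q(x,y)=\frac{q(x)}{x-y}+\text{holomorphic}\ .
\]
For smooth curves, this is the description of the first obstruction to splitting found by Donagi and Witten \cite{DW2}. What matters here is that the regluing does not touch the nodes. It therefore works on the entire compactification, and regularity of a projection at the boundary becomes a boundedness condition on $S_q$.

Our main result (Theorem \ref{th:main}) is the following.

\begin{Th*}
Let $n+r>0$. For a connected component of $\Mbar_{g,n,r}$, the following are equivalent:
\begin{enumerate}
\item It is split.
\item It is projected.
\item Its first obstruction class vanishes.
\item Either $g=0$ and $n+r/2\le4$, or $g=1$ and $(n,r)$ is one of $(1,0)$, $(2,0)$, $(0,2)$.
\end{enumerate}
\end{Th*}

The odd dimension of $\Mbar_{g,n,r}$ is $2g-2+n+r/2$. Together with the theorem of Corr\^ea--Noja, we obtain a complete answer.

\begin{Cor*}
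A component of a compactified supermoduli space is projected if and only if its odd dimension is at most two, and it is neither the even component of $\Mbar_{2,0,0}$ nor a component of $\Mbar_{1,1,2}$ or $\Mbar_{1,0,4}$.
\end{Cor*}

We do not ask a projection to preserve the boundary divisor. The proof of the theorem is independent of \cite{CN}; only the case $(2,0,0)$ of the corollary is quoted from there.

Let us comment on the proof. The obstruction is inherited from the factors of a separating NS boundary divisor. This reduces the negative statements to the four types
\[
	(g,n,r)=(0,5,0),\ (1,3,0),\ (1,1,2),\ (2,1,0)\ .
\]
The last is due to Donagi--Witten for even spin structures. The first three are the heart of the matter. In each of them, the collisions of two punctures make the kernel rigid, and this is incompatible with a residue theorem or with the collision of three punctures. For $(1,1,2)$, the conflict is between the three even theta characteristics of an elliptic curve. The positive statements are proved by writing down kernels.

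\medskip\noindent
The paper is organised as follows. In Section \ref{sec:kernels}, we identify projections, to second order, with kernels. Section \ref{sec:boundary} studies kernels and projections at the boundary. The split cases are treated in Section \ref{sec:split}. In Section \ref{sec:obstructed}, we deal with the four types above and complete the classification.

\section{Projections and kernels}\label{sec:kernels}

We recall what we need about stable supercurves, and then evaluate a projection on Grassmann-valued points.

\subsection{Stable supercurves}

\begin{para}\label{par:facts}
We work in the holomorphic category. A \emph{type} is a triple $(g,n,r)$ of non-negative integers with $r$ even and $2g-2+n+r>0$. Fix a type and write $\fM=\Mbar_{g,n,r}$; all punctures are labelled. We use the following facts from \cite[Theorem A and \S\S3, 4, 8]{FKP1}. For the reduced stack, see also \cite{Cornalba,Jarvis}.

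\begin{itemize}
\item[(S1)] $\fM$ is a smooth proper Deligne--Mumford superstack of odd dimension $d=2g-2+n+r/2$. Its reduction $\cS$ is the stack of stable spin curves. Such a curve is a stable pointed curve $C$, with divisors $N$ and $R$ of NS and Ramond punctures, together with a torsion-free sheaf $L$ which is a square root of $\omega(R)$ on the complement $C^\circ$ of the nodes. A node is \emph{Ramond} if $L$ is locally free there, and \emph{NS} otherwise.

\item[(S2)] The forgetful map $\cS\to\overline{\mathcal M}_{g,n+r}$ is proper with finite fibres. In local coordinates it is the identity, except that the smoothing parameter of each node is $t=\eps^2$ (NS node) or $t=\eps$ (Ramond node), where $\eps$ is a coordinate on $\cS$.

\item[(S3)] On $C^\circ$, the infinitesimal automorphisms of the supercurve defined by a spin curve form a sheaf of Lie superalgebras $\fa$, where
\[
	\fa_0=\omega^{-1}(-N-R)\ ,\quad\fa_1=L^{-1}(-N)\ .
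\]
The bracket of odd sections is a non-zero constant multiple of their product in $\fa_1^{\otimes2}=\omega^{-1}(-2N-R)\subset\fa_0$.

\item[(S4)] Put $A=\omega\otimes L(N)$. The odd cotangent bundle $E$ of $\fM$ along $\cS$ has the fibres $H^0(C,A)$. Regluing near a point of $C^\circ$ by a meromorphic section $f$ of $\fa_1$ gives an odd tangent vector, whose pairing with $\alpha\in H^0(C,A)$ is $\Res(f\alpha)$.

\item[(S5)] Two stable supercurves can be glued at NS punctures, producing a separating NS node. On the reduced stacks, the gluing map is locally an embedding onto the branch $\{\eps=0\}$ of the boundary. The parity automorphism of one of the two spin curves extends by the identity on the other, and acts by $\eps\mapsto-\eps$.
\end{itemize}

By (S2), every component of $\cS$ maps onto $\overline{\mathcal M}_{g,n+r}$. A separating node is NS exactly when each side carries an even number of Ramond punctures, as one sees from the degrees of $L$.
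\end{para}

\begin{para}\label{par:cotangent}
Let $T$ and $\Omega$ be the tangent and cotangent bundles of $\cS$. By (S2) and the classical theory of stable curves, the logarithmic cotangent bundle of $\cS$ has the fibres $H^0(C,\omega^2(N+R))$. The residue of a logarithmic form along $\{\eps=0\}$ is proportional to the \emph{biresidue} of the quadratic differential, \emph{i.e.}~its coefficient of $(dx/x)^2$ at the node. Hence we regard the sections of $\Omega$ as those holomorphic families $q$ of sections of $\omega^2(N+R)$ whose biresidue at each node vanishes along the corresponding branch of the boundary.

Regluing near finitely many points of $C^\circ$ by a meromorphic section $v$ of $\fa_0$ gives a vector $[v]\in T$, and $\langle q,[v]\rangle=\sum\Res(qv)$.
\end{para}

\begin{definition}
Let $J\subset\OO_\fM$ be the ideal generated by the odd functions, and let $\fM^{(2)}\subset\fM$ be defined by $J^3$. A \emph{$2$-projection} is a retraction $\fM^{(2)}\to\cS$. We use the same term on open substacks. A type is \emph{obstructed} if no component of $\fM$ has a $2$-projection.
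\end{definition}

\begin{para}\label{par:lowdim}
Locally, $2$-projections exist. They form a torsor under $T\otimes\bigwedge^2E$, whose class is the first obstruction class \cite[\S2.1]{DW2}. A projection restricts to a $2$-projection.

If $d\le2$, then a $2$-projection gives a splitting. Indeed, $J^3=0$, so the even part of $\OO_\fM$ becomes $\OO_\cS\oplus J^2$, the odd part is $E$, and multiplication identifies $\bigwedge^2E$ with $J^2$. If $d\le1$, then $\bigwedge^2E=0$, and $\fM$ is split.
\end{para}

\subsection{Grassmann-valued points}

\begin{para}
Let $P$ be a $2$-projection on an open substack, and let $b$ be a map from a complex manifold $B$ to its reduction. Let $\cC\to B$ be the corresponding family of spin curves, and let $\Sigma\subset\cC^\circ$ be the union of finitely many sections, which may meet.

Let $\Lambda$ be a finite-dimensional local supercommutative algebra with maximal ideal $\Lambda^+$, in which any product of three odd elements is zero. Consider a germ $\gamma$ along $\Sigma$ of a section of $\exp\bigl((\fa\otimes\Lambda^+)_0\bigr)$, meromorphic with poles in $\Sigma$. Gluing a neighbourhood of $\Sigma$ to the complement of $\Sigma$ by $\gamma$, we obtain a stable supercurve over $B\times\Spec\Lambda$. Its classifying map factors through $\fM^{(2)}$. It is natural in $\Lambda$ and $B$, and it does not change if $\gamma$ is multiplied on the left by a holomorphic germ.

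For the Grassmann algebra $\Lambda=\CC[\theta_1,\theta_2]$, composition with $P$ gives a map $B\times\Spec\Lambda\to\cS$ which extends $b$. This is the same as a holomorphic section $\kappa(\gamma)$ of $b^*T$, namely its coefficient of $\theta_1\theta_2$.
\end{para}

The following exact Taylor formula is proved by the method of \cite[\S2.3]{AL}. For the use of these points in obstruction theory, compare \cite[\S2.2]{DW2}.

\begin{proposition}\label{prop:taylor}
For meromorphic germs $f_1,f_2$ of $\fa_1$ and $v$ of $\fa_0$, we have
\[
	\kappa\bigl(\exp(\theta_1f_1+\theta_2f_2+\theta_1\theta_2v)\bigr)=\beta(f_1,f_2)+[v]\ ,
\]
where $\beta$ does not depend on $v$. Moreover, $\beta(f_2,f_1)=-\beta(f_1,f_2)$, and $\beta(h_1f_1,h_2f_2)=h_1h_2\,\beta(f_1,f_2)$ for functions $h_1,h_2$ on $B$.
\end{proposition}

\begin{proof}
Adjoin to $\CC[\theta_1,\theta_2]$ an even variable $\chi$ with $\chi^2=\chi\theta_1=\chi\theta_2=0$, and reglue by $\exp(\theta_1f_1+\theta_2f_2+\chi v)$. The even part of the maximal ideal has square zero. Hence $P$ produces two sections $\beta$, $\beta'$ of $b^*T$, the coefficients of $\theta_1\theta_2$ and of $\chi$.

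Setting $\chi=0$ shows that $\beta$ is independent of $v$. Setting $\theta_1=\theta_2=0$ shows that $\beta'=[v]$, because $P$ is the identity on $\cS$. The substitution $\chi\mapsto\theta_1\theta_2$ now gives the formula. The other assertions follow from naturality under $\theta_1\leftrightarrow\theta_2$ and $\theta_i\mapsto h_i\theta_i$.
\end{proof}

\subsection{Kernels}

A section of $(A\boxtimes A)(\Delta)$ on $C^\circ\times C^\circ$ has a residue along the diagonal $\Delta$. This is a section of $A^2\otimes\omega^{-1}=\omega^2(2N+R)$.

\begin{definition}
Let $Y\to\cS$ be an \'etale chart, with curve $\cC\to Y$. A \emph{kernel} over $Y$ is an $\OO_Y$-linear map $q\mapsto S_q$, from local sections of $\Omega$ to holomorphic sections of $(A\boxtimes A)(\Delta)$ on $\cC^\circ\times_Y\cC^\circ$, such that
\[
	S_q(y,x)=-S_q(x,y)\quad\text{and}\quad\Res_\Delta S_q=q\ .
\]
A kernel on an open substack is a compatible system of kernels over its charts. It pulls back to any family of spin curves in this substack.
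\end{definition}

\begin{theorem}\label{th:kernel}
On any open substack, $2$-projections are in bijection with kernels.
\end{theorem}

\begin{proof}
Let $P$ be a $2$-projection and $Y$ a chart. Take $B=\cC^\circ\times_Y\cC^\circ$, with its tautological sections $x$ and $y$. Away from the diagonal of $B$, let $f_1$ have a simple pole at $x$ and be zero near $y$, and let $f_2$ have a simple pole at $y$ and be zero near $x$.

Since $\theta_1^2=0$, adding a holomorphic germ at $x$ to $f_1$ multiplies $\exp(\theta_1f_1)$ by a holomorphic factor. The same holds for $f_2$. Thus $\beta(f_1,f_2)$ depends only on the polar parts of $f_1$ and $f_2$, which lie in the lines dual to $A_x$ and $A_y$. By Proposition \ref{prop:taylor}, the formula $S'_q=\langle q,\beta(f_1,f_2)\rangle$ defines an antisymmetric holomorphic section of $A\boxtimes A$ away from the diagonal.

Near the diagonal, choose a fibre coordinate $z$ and a generator $e$ of $\fa_1$. Write $[\theta_1e,\theta_2e]=2\theta_1\theta_2\,h\partial_z$, and put
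\[
	f_x=\frac e{z-x}\ ,\quad f_y=\frac e{z-y}\ ,\quad v=\frac{h\,\partial_z}{(z-x)(z-y)}\ .
\]
The germ $\gamma=\exp(\theta_1f_x+\theta_2f_y)$ is defined also where $x=y$, so $\kappa(\gamma)$ is holomorphic there. Where $x\ne y$, we may multiply $\gamma$ on the left by $\exp(-\theta_2f_y)$ near $x$, and by $\exp(-\theta_1f_x)$ near $y$. This gives
\[
	\exp(\theta_1f_x+\theta_1\theta_2v)\ \text{ near }x\ ,\qquad\exp(\theta_2f_y-\theta_1\theta_2v)\ \text{ near }y\ .
\]
Write $q=q(z)\,dz^2$. By Proposition \ref{prop:taylor},
\[
	\langle q,\kappa(\gamma)\rangle=S'_q(x,y)+(\Res_x-\Res_y)(qv)=S'_q(x,y)+\frac{(hq)(x)+(hq)(y)}{x-y}\ .
\]
By (S3), the function $hq$ represents a fixed non-zero multiple of $q$ in the trivialisation of $A^2\otimes\omega^{-1}$ given by $e$ and $dz$. Hence a fixed multiple of $S'$ is a kernel.

Next, we check that two kernels differ by a section of $T\otimes\bigwedge^2E$. Their difference $D_q$ has no pole on the diagonal, so over smooth curves it is a section of $\bigwedge^2E$. Near a nodal curve, choose sections $x_1,\dotsc,x_d$ of $\cC^\circ$ such that evaluation $E\to\bigoplus_iA_{x_i}$ is an isomorphism. The coefficients of $D_q$ in the resulting frame are the holomorphic functions $D_q(x_i,x_j)$.

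Finally, change $P$ by a section $\ell$ of $T\otimes\bigwedge^2E$. Then $\beta(f_1,f_2)$ changes by the value of $\ell$ on the odd tangent vectors defined by $f_1$ and $f_2$. By (S4), the kernel changes by a fixed non-zero multiple of $\ell$. So, up to this constant, our construction is a morphism of torsors, and it is bijective.
\end{proof}

\begin{corollary}\label{cor:extend}
Let $S$ be a kernel on the locus of smooth curves in a component of $\cS$. Suppose that a neighbourhood of a general point of each boundary divisor is fibred into transversal discs, on each of which $S_q$ extends holomorphically for all sections $q$ of $\Omega$. Then $S$ extends to the whole component.
\end{corollary}

\begin{proof}
Locally, subtract a kernel which is defined across the boundary. The difference is a section of a vector bundle. At the given points, its Laurent coefficients of negative order vanish. Hence it extends in codimension one, and then everywhere by Hartogs' theorem.
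\end{proof}

\begin{para}\label{par:residues}
We will often take residues of a kernel at NS punctures $p_i$ of a smooth curve. Near each $p_i$, choose a coordinate $x$ and trivialise $L$ by $dx^{1/2}$. Let $a_i$ be the coefficient of $(x-p_i)^{-1}$ in $q$, and let $\rho_i(y)$ be that in $S_q(x,y)$. For $j\ne i$, let $\rho_{ij}$ be the coefficient of $(y-p_j)^{-1}$ in $\rho_i(y)$. These depend linearly on $q$, and
\begin{equation}\label{eq:rho}
	\rho_{ij}=-\rho_{ji}\ ,\qquad\rho_i(y)=-\frac{a_i}{2(y-p_i)}+O(1)\quad(y\to p_i)\ .
\end{equation}
The first equation is antisymmetry. For the second, take $p_i=0$ and write $S_q=s(x,y)/\bigl(xy(x-y)\bigr)$, with $s$ holomorphic and symmetric. Then $s(x,x)=a_ix+O(x^2)$, so $s(0,y)=a_iy/2+O(y^2)$, and $\rho_i(y)=-s(0,y)/y^2$.
\end{para}

\section{Behaviour at the boundary}\label{sec:boundary}

We determine when a kernel stays regular as punctures collide. Then we show that being obstructed is preserved by gluing.

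\subsection{Colliding punctures}

\begin{para}\label{par:collision}
Let $C$ be a smooth curve, with a local coordinate $x$ centred at a point $0$. Let the punctures depend holomorphically on a small parameter $t$. Suppose that those in a set $I$, with $|I|\ge2$, are $p_i=t\xi_i$ for distinct constants $\xi_i$, and that the others stay distinct and away from $0$. We assume that $C$ is stable when marked by $0$ and the other punctures. The stable limit consists of $C$ and a rational \emph{bubble} with coordinate $\xi=x/t$, and $t$ is a smoothing parameter of its node.

Give NS punctures the weight $w_i=1$, and Ramond punctures the weight $w_i=\frac12$. Put $w=\sum_{i\in I}w_i$ and $k=2w-2$. The node is NS if and only if $w$ is an integer. Define $\eps$ as in (S2).

A spin structure is given by a square root $A$ of $\omega^3(2N+R)$, and this extends as a line bundle on $C$ across $t=0$. Near $0$, it has a generator
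\[
	\phi=\frac{dx^{3/2}}{F(x)}\ ,\qquad F(x)=(\text{unit})\cdot\prod_{i\in I}(x-p_i)^{w_i}\ .
\]
On the bubble, $t^{w-3/2}\phi$ is a generator of $A$, and $t^k\,dx^2/F^2$ is a generator of $\omega^2(2N+R)$. We obtain a map from the $\eps$-disc to $\cS$ which is transversal to the boundary. As the data vary, such discs fibre a neighbourhood of a general point of the boundary divisor.

Let $q$ be a family of sections of $\omega^2(N+R)$, and let $S$ be a family of antisymmetric sections of $(A\boxtimes A)(\Delta)$ with residue $q$. Both are assumed holomorphic for $\eps\ne0$. Near $0$, write
\[
	q=c(x)\frac{dx^2}{F(x)^2}\ ,\quad c(x)=\sum_jc_jx^j\ ,\quad S=\frac{s(x,y)}{x-y}\,\phi(x)\phi(y)\ .
\]
Then $s$ is symmetric and $s(x,x)=c(x)$. We call $q$ \emph{bounded on $C$} if it is bounded in the vector bundle with fibres $H^0(C,\omega^2(N+R))$, which extends across $t=0$. By the maximum principle, this may be tested away from $0$. The same terminology applies to $S$.
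\end{para}

\begin{lemma}\label{lem:collision}
In this situation, the following hold.
\begin{enumerate}
\item The family $q$ is a section of $\Omega$ over the $\eps$-disc if and only if it is bounded on $C$, $c_j=O(t^{k-j})$ for $j<k$, and $c_k=O(\eps)$.
\item Let $w\le2$, and let $q$ be a section of $\Omega$. Then $S$ extends holomorphically to $\eps=0$ if and only if it is bounded on $C\times C$ and, in case $w=2$, $s(x,0)=O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). In the generator on the bubble, $q$ has the coefficient $t^{-k}c(t\xi)$. If $q$ is bounded on $C$, this is bounded exactly when $c_j=O(t^{k-j})$ for $j<k$. In that case, the biresidue of the limit is a non-zero multiple of the limit of $c_k$. Now apply \ref{par:cotangent}.

(ii). Boundedness on $C\times C$ is necessary, so assume it. If $x$ is on $C$ and $y=t\upsilon$ is on the bubble, then $S$ has the coefficient
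\[
	t^{3/2-w}\,\frac{s(x,t\upsilon)}{x-t\upsilon}\ .
\]
For $w\le\frac32$, this is bounded. For $w=2$, it is bounded exactly when $s(x,0)=O(\eps)$, since $s(x,t\upsilon)-s(x,0)=O(t)$.

If both points are on the bubble, the coefficient is $t^{-k}s(t\xi,t\upsilon)/(\xi-\upsilon)$. Here $k\le2$, and the Taylor expansion of $s$ begins with $c_0+\frac12c_1(x+y)$. So $t^{-k}s(t\xi,t\upsilon)$ is bounded by (i).
\end{proof}

For NS punctures, it is more convenient to use the residues of \ref{par:residues}.

\begin{lemma}\label{lem:ns}
Suppose that $r=0$ and that $q$ is bounded on $C$. Assume one of the following.
\begin{itemize}
\item[(a)] The residues $a_i$, $i\in I$, are bounded.
\item[(b)] For $i\in I$, we have $a_i=a_i^0/t$, where the $a_i^0$ are constants such that $\sum_{i\in I}a_i^0=\sum_{i\in I}a_i^0\xi_i=0$.
\end{itemize}
Then $q$ is a section of $\Omega$. For any kernel defined along the $\eps$-disc, any $i$, and any fixed general point $y\in C$, we have $\rho_i(y)=O(|t|^{-1/2})$. The same bound holds for $\rho_{ij}$, unless both $i$ and $j$ lie in $I$.
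\end{lemma}

\begin{proof}
Near $0$, write $q=\bigl(\sum_{i\in I}a_i/(x-p_i)+h(x)\bigr)dx^2$. In both cases the sum is bounded on a circle around $0$, so $h$ is bounded. On the bubble,
\[
	q=\Bigl(\sum_{i\in I}\frac{ta_i}{\xi-\xi_i}+t^2h\Bigr)d\xi^2\ .
\]
This is bounded, and its limit is $O(\xi^{-3})\,d\xi^2$ as $\xi\to\infty$. So the biresidue vanishes at $t=0$, and $q$ is a section of $\Omega$.

Therefore $S_q$ is holomorphic at $\eps=0$, and its residue at $x=p_i$ is a holomorphic section of the line $L_{p_i}$. This line is generated by $dx^{1/2}$ for $i\notin I$, and by $d\xi^{1/2}=t^{-1/2}dx^{1/2}$ for $i\in I$. The bounds follow.
\end{proof}

\subsection{Gluing}

The next proposition is an instance of the principle that the first obstruction can be detected on a subspace with split normal sequence \cite[Corollary 2.11]{DW1}. For boundary arguments without punctures, see \cite{CN,CDN}.

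\begin{proposition}\label{prop:glue}
Let $(g',n',r')$ and $(g'',n'',r'')$ be types with $n',n''\ge1$. If the first is obstructed, then so is $(g'+g'',\,n'+n''-2,\,r'+r'')$.
\end{proposition}

\begin{proof}
Let $\fN$ be a component of the last type which has a $2$-projection $P$. By \ref{par:facts}, it contains a spin curve obtained by gluing spin curves $X'$ and $X''$ of the first two types at NS punctures. Let $\cS'$, $\cS''$ be the reduced stacks of these types, and let $\fN'$ be the component which contains $X'$. Gluing to the fixed curve $X''$ defines a morphism $j:\fN'\to\fN$. The parity automorphism of $X''$ is an automorphism $\iota$ of $j$.

Thus $P\circ j:\fN'^{(2)}\to\cS$ has an automorphism which restricts to $\iota$ on the reduction. Locally, write $\cS=[Y/G]$ with $G$ finite, and lift $P\circ j$ to a map $f$ into $Y$. The automorphism is then given by an element of $G$ which fixes $f$. This element is determined on the reduction, so it is $\iota$.

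By (S5), $f^*\eps=-f^*\eps$, so $f$ maps into the branch $\{\eps=0\}$. Consequently, $P\circ j$ lifts to $\cS'\times\cS''$, in a unique way which extends the given lift on the reduction. The first component of this lift is a $2$-projection of $\fN'$, contrary to the assumption.
\end{proof}

\section{The split cases}\label{sec:split}

By \ref{par:lowdim} and Theorem \ref{th:kernel}, a component of odd dimension two is split as soon as it carries a kernel.

\subsection{Genus zero}

\begin{proposition}\label{prop:split0}
If $n+r/2=4$, then $\Mbar_{0,n,r}$ is split.
\end{proposition}

\begin{proof}
On a smooth curve of this type, $A$ has degree one. Let $V=H^0(A)$. The antisymmetric sections of $(A\boxtimes A)(\Delta)$ form an extension of $H^0(A^2\otimes\omega^{-1})$ by $\bigwedge^2V$. As representations of $\operatorname{Aut}(C,A)=\operatorname{GL}(V)$, these two spaces are irreducible, of dimensions five and one. Hence the extension has a unique equivariant splitting. This defines a kernel on the locus of smooth curves.

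Choose an affine coordinate in which no puncture is at infinity, and let $F$ be the product of $(x-p_i)^{w_i}$ over all punctures. In the notation of \ref{par:collision}, $c$ is a polynomial of degree at most four. The splitting sends $c=(x-\alpha)^4$ to $s=(x-\alpha)^2(y-\alpha)^2$. In general, therefore,
\[
	s=c_0+c_1\frac{x+y}2+c_2\frac{x^2+4xy+y^2}6+c_3\frac{xy(x+y)}2+c_4x^2y^2\ .
\]

A boundary divisor divides the punctures into two sets of total weight four. Take for $I$ one of weight $w\le2$. If $q$ is a section of $\Omega$, then $c$ is bounded, and hence so is $s$. If $w=2$, then Lemma \ref{lem:collision}\,(i) gives
\[
	s(x,0)=c_0+\tfrac12c_1x+\tfrac16c_2x^2=O(\eps)\ .
\]
By Lemma \ref{lem:collision}\,(ii) and Corollary \ref{cor:extend}, the kernel extends.
\end{proof}

\subsection{Genus one}

\begin{para}\label{par:elliptic}
On an elliptic curve $C=\CC/\Gamma$, we trivialise $\omega$ by $dx$. Let $\wp$ and $\zeta$ be the Weierstrass functions. A non-trivial line bundle $\eta$ of order two has the Szeg\H o kernel $Z_\eta(x-y)$. This is the antisymmetric section of $(\eta\boxtimes\eta)(\Delta)$ with residue one. It satisfies $Z_\eta^2=\wp-e_\eta$, where the three numbers $e_\eta$ are distinct. For the trivial bundle, we use instead the antisymmetric elliptic functions
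\[
	Z_p(x,y)=\zeta(x-y)-\zeta(x-p)+\zeta(y-p)\ ,\quad p\in C\ .
\]
\end{para}

\begin{proposition}\label{prop:split1}
Both components of $\Mbar_{1,2,0}$ are split.
\end{proposition}

\begin{proof}
Write $q=q(x)\,dx^2$. If $L=\eta$ is non-trivial, put
\[
	S_q=\tfrac12\bigl(q(x)+q(y)\bigr)Z_\eta(x-y)\ .
\]
If $L$ is trivial, put
\[
	S_q=\tfrac14\bigl(q(x)+q(y)\bigr)\bigl(Z_{p_1}+Z_{p_2}\bigr)(x,y)-\tfrac14\bigl(q'(x)-q'(y)\bigr)\ .
\]
In the second formula, the double poles at the punctures cancel. After multiplication by $dx^{3/2}dy^{3/2}$, both expressions are independent of the affine coordinate. Hence they define kernels on the locus of smooth curves. There are two kinds of boundary divisors to consider.

First let $\Gamma=\ZZ+\ZZ\tau$ with $\operatorname{Im}\tau\to\infty$, the punctures staying distinct in a compact part of $\CC/\ZZ$. The form $dx$ generates $\omega$ on the limit curve. The functions $\wp$, $\zeta$ and the numbers $e_\eta$ converge. Thus $S_q$ is bounded, away from its poles, whenever $q$ is.

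Now let $p_1=0$ and $p_2=t$, so that $w=2$ and $F=x(x-t)$. The bundle with fibres $H^0(C,\omega^2(N))$ has the frame $1$, $q^\sharp$, where $q^\sharp=(\zeta(x-t)-\zeta(x))/t$ tends to $\wp$. By Lemma \ref{lem:collision}\,(i), $\Omega$ has the frame $1$, $\eps q^\sharp$. Both $S_1$ and $S_{q^\sharp}$ are bounded on $C\times C$. For $\eps q^\sharp$, this gives $s=O(\eps)$. For $q=1$, we have $s(x,0)=0$ in the first case, and $s(x,0)=-\frac12tx^2(x-t)$ in the second. Lemma \ref{lem:collision}\,(ii) and Corollary \ref{cor:extend} complete the proof.
\end{proof}

\section{The obstructed cases}\label{sec:obstructed}

In each of the next four propositions, we suppose that a component carries a kernel, and derive a contradiction. We repeatedly use the fact that a single-valued holomorphic function of $t\ne0$ which is $O(|t|^{-1/2})$ is holomorphic at $t=0$.

\subsection{Neveu--Schwarz punctures}

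\begin{proposition}\label{prop:05}
The type $(0,5,0)$ is obstructed.
\end{proposition}

\begin{proof}
Put $p_5=\infty$ and $p=(p_1,\dotsc,p_4)\in\CC^4$, and trivialise $L$ by $dx^{1/2}$. Let $H=\{a\in\CC^4\mid\sum a_i=0\}$. The cotangent space consists of the differentials $q=\sum_{i=1}^4a_i\,dx^2/(x-p_i)$, where $a$ lies in
\[
	\mathcal K_p=\Bigl\{a\in H\Bigm|\sum a_ip_i=0\Bigr\}\ .
\]
For distinct $i,j\le4$, the residue $\rho_{ij}$ is a linear form on $\mathcal K_p$. Since $\rho_i(y)=O(y^{-2})$ at infinity, the residue theorem and \eqref{eq:rho} give
\begin{equation}\label{eq:sumrule}
	\sum_{j\ne i}\rho_{ij}(a)=\tfrac12a_i\ .
\end{equation}

We first show that $\rho_{ij}$ is the restriction of a fixed linear form on $H$. The kernel is compatible with isomorphisms of spin curves, so $\rho_{ij}(a)$ is invariant under translations of $p$. It is also invariant under $p\mapsto\lambda p$, because $x\mapsto\lambda x$ multiplies both $dx^2/(x-p_i)$ and $dx^{3/2}dy^{3/2}/((x-p_i)(y-p_j))$ by $\lambda$. Hence $\rho_{ij}$ is a section of $\mathcal K^*$ on the complement of the six lines $p_l=p_m$ in the plane $\PP^2=\PP(H^*)$. (This is Kapranov's model of $\overline{\mathcal M}_{0,5}$ \cite{Kapranov}.)

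At a general point of such a line, apply Lemma \ref{lem:ns}\,(a) to a local holomorphic section of $\mathcal K$. It shows that $\rho_{ij}$ is holomorphic, unless $\{i,j\}=\{l,m\}$. The remaining residue is then holomorphic by \eqref{eq:sumrule}. By Hartogs' theorem, $\rho_{ij}$ extends to all of $\PP^2$. The exact sequence
\[
	0\to\OO(-1)\to H^*\otimes\OO\to\mathcal K^*\to0
\]
shows that $H^0(\PP^2,\mathcal K^*)=H^*$, as required.

Now fix $j$, and let the other three finite punctures collide: $p_i=t\xi_i$ for $i\ne j$, and $p_j=1$. Let $a^0\in H$ satisfy $a^0_j=0$ and $\sum_{i\ne j}a_i^0\xi_i=0$. Then $a^0/t\in\mathcal K_p$, and the corresponding differential is bounded on $C$. By Lemma \ref{lem:ns}\,(b),
\[
	\rho_{ij}(a^0)/t=O(|t|^{-1/2})\ ,
\]
so $\rho_{ij}(a^0)=0$. As the $\xi_i$ vary, these vectors $a^0$ span the hyperplane $\{a_j=0\}$ of $H$. By antisymmetry, $\rho_{ij}$ also vanishes on $\{a_i=0\}$. The two hyperplanes span $H$, so all $\rho_{ij}$ are zero. This contradicts \eqref{eq:sumrule}.
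\end{proof}

\begin{proposition}\label{prop:13}
The type $(1,3,0)$ is obstructed.
\end{proposition}

\begin{proof}
Fix an elliptic curve $C$ and a theta characteristic $L$ in the given component. Fix $p_1\ne p_3$, a differential $q$ with $a_2=0$, and a point $y\ne p_1,p_3$. Let $p_2$ move on $C$, keeping $q$ constant.

Then $\rho_1(y)$ is a single-valued function of $p_2$. By Lemma \ref{lem:ns}\,(a), it is holomorphic at $p_2=p_1$ and at $p_2=p_3$. Its only possible singularity is a simple pole at $p_2=y$, with residue $-\rho_{12}$. An elliptic function cannot have just one simple pole. Since $y$ is arbitrary, $\rho_{12}(q)=0$ for every configuration and every $q$ with $a_2=0$.

In the same way, $\rho_{ij}$ vanishes on $\{a_j=0\}$ for all $i\ne j$, and by antisymmetry on $\{a_i=0\}$. These are distinct hyperplanes of $H^0(C,\omega^2(N))$. Hence all $\rho_{ij}$ vanish. By \eqref{eq:rho}, $\rho_1$ is thus a section of $L^3(p_1)$ with residue $-a_1/2$. If $L$ is trivial, this is impossible for $a_1\ne0$.

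If $L=\eta$ is non-trivial, it follows that $\rho_1(y)=-\frac12a_1Z_\eta(y-p_1)$. Let $p_i=t\xi_i$ for $i=1,2,3$, and take
\[
	q=\frac1t\sum_{i=1}^3a_i^0\,\zeta(x-p_i)\,dx^2\ ,\qquad a^0=(\xi_2-\xi_3,\ \xi_3-\xi_1,\ \xi_1-\xi_2)\ .
\]
This is bounded on $C$ and satisfies condition (b) of Lemma \ref{lem:ns}. But for general $y$, the residue $\rho_1(y)$ has the exact order $|t|^{-1}$, which contradicts the lemma.
\end{proof}

For even spin structures, the next statement follows from \cite[Theorem 1.2]{DW1} and its proof; see also \cite[\S4]{DW2}. We use the same family of curves, with an argument which does not depend on the parity.

\begin{proposition}\label{prop:21}
The type $(2,1,0)$ is obstructed.
\end{proposition}

\begin{proof}
Fix a smooth spin curve $(C,L)$ of genus two, and let the puncture $p$ move on $C$. Write $\rho(y;p)\in L_p\otimes L_y^3$ for the residue of $S_q(x,y)$ at $x=p$.

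First let $q\in H^0(C,\omega^2)$ be constant. For $x\ne y$, the kernel $S_q(x,y)$ is a meromorphic function of $p$, with at most simple poles at $x$ and $y$. Multiply it by a holomorphic one-form $\alpha$ and apply the residue theorem. This gives
\[
	\alpha(x)\rho(y;x)=\alpha(y)\rho(x;y)\ .
\]
The quotient of two independent one-forms is not constant. Hence $\rho=0$ for such $q$.

Therefore $q\mapsto\rho$ factors through $H^0(\omega^2(p))/H^0(\omega^2)=\omega_p$. For fixed $y$, we obtain a meromorphic section of $L^{-1}$ in the variable $p$. It is holomorphic for $p\ne y$, and by \eqref{eq:rho} it has a simple pole at $p=y$. Choose $y$ and a section of $L^3$ which does not vanish at $y$. The product of the two sections is a one-form with exactly one simple pole, which is impossible.
\end{proof}

\subsection{Two Ramond punctures in genus one}

\begin{proposition}\label{prop:112}
The type $(1,1,2)$ is obstructed.
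\end{proposition}

The proof requires some notation and two lemmas.

\begin{para}\label{par:surface}
Fix an elliptic curve $C$, and let $A=\OO(2[0])$ and $W=H^0(C,A^2)$. Let $X$ be the space of antisymmetric sections of $(A\boxtimes A)(\Delta)$. As $H^1(A\boxtimes A)=0$, the residue gives an exact sequence
\begin{equation}\label{eq:XW}
	0\to\CC\delta\to X\to W\to0\ ,
\end{equation}
where $\delta$ spans $\bigwedge^2H^0(C,A)$. Since $A$ has no base points, $\delta$ does not vanish identically on any $C\times\{p\}$.

Consider the abelian surface
\[
	Y=\bigl\{(p,u_1,u_2)\in C^3\bigm|2p+u_1+u_2=0\bigr\}\ .
\]
The functions $z_i=u_i-p$ are local coordinates on $Y$. Where the three points are distinct, $L=A(-p)$ is a spin structure with NS puncture $p$ and Ramond punctures $u_1,u_2$. After a translation, every smooth spin curve of type $(1,1,2)$ arises in this way for some $C$. So every component of $\cS$ contains such a family.

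The cotangent space is $W_p=\{q\in W\mid q(p)=0\}$, and a kernel gives a section $W_p\to X$ of \eqref{eq:XW} over this subspace. It does not depend on the choice of the isomorphism $L^2\cong\omega(R)$. Indeed, two choices differ by a scalar automorphism of $A$, and this acts on $W$ and on $X$ by the same factor. We thus obtain a single-valued holomorphic family of sections on the complement of the curves $z_1=0$, $z_2=0$ and $z_1=z_2$. These curves meet only in the \emph{triple points} $p=u_1=u_2$, where $4p=0$.
\end{para}

\begin{lemma}\label{lem:constant}
This family is the restriction of a single linear section $S:W\to X$ of \eqref{eq:XW}.
\end{lemma}

\begin{proof}
Choose any linear section $S^0$, and write $S_q=S^0_q+\ell(q)\delta$. Let $\mathcal W$ be the bundle on $Y$ with the fibres $W_p$. We show that $\ell$ is a holomorphic section of $\mathcal W^*$ on all of $Y$. Let $q$ be a local holomorphic section of $\mathcal W$. We apply Lemma \ref{lem:collision} to each kind of collision. If $p$ takes part in it, we centre the coordinate at $p$, so that $c_0=0$.

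At a general point of $z_1=z_2$, we have $w=1$. Here $\eps q$ is a section of $\Omega$, so $\ell(q)=O(|t|^{-1/2})$, and $\ell$ is holomorphic.

At a general point of $z_i=0$, we have $w=\frac32$. Here $tq$ is a section of $\Omega$, and so is $q$ itself if it vanishes twice at $p$. Hence $\ell$ has at most a simple pole, and its residue vanishes on the subbundle of $\mathcal W$ formed by the sections with a double zero at $p$.

At a triple point, consider the lines $z_i=t\xi_i$, where $0,\xi_1,\xi_2$ are distinct. We have $w=2$, and $tq$ is a section of $\Omega$. By Lemma \ref{lem:collision}\,(ii), the restriction of $tS_q$ to $y=p$ is $O(\eps)$. As $tS_q^0=O(t)$ and $\delta(\,\cdot\,,p)\ne0$, we get $\ell(q)=O(|t|^{-1/2})$ on each of these lines. The function $z_1z_2\,\ell(q)$ is holomorphic near the triple point by Hartogs' theorem. It is $O(|t|^{3/2})$ on the lines, so it vanishes to second order. Hence the residues of $\ell$ along $z_1=0$ and $z_2=0$ stay holomorphic at the triple points.

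The curve $z_i=0$ is identified with $C$ by the coordinate $p$, and its normal bundle is trivial. The residue of $\ell$ along it is therefore a holomorphic map to $\OO$ from the quotient of $\mathcal W$ by the above subbundle. This quotient is $A^2\otimes\omega$, which has degree four. So the residue is zero, and $\ell$ is holomorphic on $Y$.

The bundle $\mathcal W$ is pulled back by $p:Y\to C$, whose fibres are compact and connected. Thus $\ell$ comes from $C$, where there is an exact sequence
\[
	0\to A^{-2}\to W^*\otimes\OO\to\mathcal W^*\to0\ .
\]
The map $H^1(A^{-2})\to W^*\otimes H^1(\OO)$ is dual to the multiplication $W\otimes H^0(\omega)\to H^0(A^2\otimes\omega)$, so it is bijective. Hence $H^0(C,\mathcal W^*)=W^*$, and $\ell$ is constant.
\end{proof}

\begin{lemma}\label{lem:szego}
For each non-trivial line bundle $\eta$ of order two, the image of $S$ contains $\bigl(\wp(x-y)-e_\eta\bigr)\delta(x,y)$.
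\end{lemma}

\begin{proof}
Let $U=H^0(C,A\otimes\eta)$, a space of dimension two. There are four points $p$ with $\OO(2p)\cong A\otimes\eta$, and each of them gives a triple point of $Y$. For such a point, let $\sigma\in U$ have the divisor $2p$.

Extend $\sigma^2\in W_p$ to a local holomorphic section $q$ of $\mathcal W$. Since $\sigma^2$ vanishes to fourth order at $p$, we have $c_0=0$ and $c_1,c_2=O(t)$ on a line through the triple point. Thus $q$ is a section of $\Omega$. Letting $t\to0$ in Lemma \ref{lem:collision}\,(ii), we see that $S_{\sigma^2}$ vanishes on $C\times\{p\}$. By antisymmetry, it is a section of $\bigl(A(-p)\boxtimes A(-p)\bigr)(\Delta)$.

An antisymmetric section of this bundle is determined by its residue, because $\bigwedge^2H^0(A(-p))=0$. Consequently,
\[
	S_{\sigma^2}=Z_\eta(x-y)\,\sigma(x)\sigma(y)\ .
\]
The four sections $\sigma$ are pairwise non-proportional, so the tensors $\sigma\otimes\sigma$ span $\Sym^2U$. Hence the image of $S$ contains $Z_\eta(x-y)\cdot\Sym^2U$.

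Now $\delta$ is antisymmetric and vanishes on the diagonal. So $Z_\eta(x-y)\,\delta(x,y)$ is symmetric and holomorphic, \emph{i.e.}~it lies in $\Sym^2U$. The assertion follows from $Z_\eta^2=\wp-e_\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:112}]
Apply Lemma \ref{lem:szego} to two different bundles $\eta$ and $\eta'$, and subtract. The image of $S$ then contains $(e_\eta-e_{\eta'})\delta\ne0$. But the image of a section of \eqref{eq:XW} meets $\CC\delta$ only in zero.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th:main}
Let $(g,n,r)$ be a type with $n+r>0$. If $g=0$ and $n+r/2\le4$, or if $g=1$ and $(n,r)$ is one of $(1,0)$, $(2,0)$, $(0,2)$, then $\Mbar_{g,n,r}$ is split. In all other cases, the first obstruction class is non-zero on every component, and no component is projected.
\end{theorem}

\begin{proof}
The listed types either have odd dimension at most one, and are split by \ref{par:lowdim}, or they are covered by Propositions \ref{prop:split0} and \ref{prop:split1}.

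For the other types, we use Proposition \ref{prop:glue}. Gluing with $(0,3,0)$ or $(0,1,2)$ shows that if $(g,n,r)$ is obstructed and $n\ge1$, then $(g,n+1,r)$ and $(g,n-1,r+2)$ are obstructed.

Starting from Proposition \ref{prop:05}, these two steps reach every type with $g=0$ and $n+r/2\ge5$. Starting from Proposition \ref{prop:13}, they reach every $(1,n,0)$ with $n\ge3$. Starting from Proposition \ref{prop:112}, they reach every $(1,n,r)$ with $r\ge2$ and $n+r/2\ge2$. This exhausts the remaining types of genus at most one.

Let $g\ge2$. The type $(2,1,0)$ is obstructed by Proposition \ref{prop:21}. In every other case, $(g-2,n+1,r)$ is a type, and gluing it to $(2,1,0)$ gives $(g,n,r)$.
\end{proof}

\begin{remark}
The last step applies equally to $(g,0,0)$ with $g\ge3$, and recovers that part of \cite{CN}. The only type which is left is $(2,0,0)$. By \cite{CN}, its odd component is split and its even component is not projected. This gives the corollary stated in the introduction.
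\end{remark}

\begin{remark}
In genus one, the proofs of Propositions \ref{prop:13} and \ref{prop:112} use only a fixed elliptic curve with rational bubbles attached. For these two types, the obstruction is thus already present on the locus of curves of compact type.
\end{remark}

\end{document}
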